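# Rotating waves in λ–ω lattices: a short proof and a necessary correction of the frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramburger's persistence theorem asserts that weakly coupled λ–ω oscillators on the square lattice have a rotating wave whose angular frequency is exactly the bulk frequency $\omega(a,\alpha)$. We show that this is false as printed, already for the complex Ginzburg–Landau nonlinearity. Under the same hypotheses, we prove the theorem with frequency $\omega(a,\alpha)+O(\alpha^2)$ and all other conclusions unchanged. Existence follows from an explicit barrier for the phase differences and one application of the Schauder–Tychonoff theorem. When $\omega$ does not depend on the amplitude, the same proof gives the printed statement exactly.

## 1. Introduction

### The problem

Write the square lattice as $V=(\mathbb Z+\frac12)+i(\mathbb Z+\frac12)\subset\mathbb C$, and write $y\sim x$ if $|y-x|=1$. The site $(j,k)$ of [B2] is $x=(j-\frac12)-i(k-\frac12)$, so the rotation used there is $x\mapsto ix$. Consider

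$$\dot z_x=\alpha\sum_{y\sim x}(z_y-z_x)+z_x\big[\lambda(|z_x|)+i\omega(|z_x|,\alpha)\big].\tag{1}$$

Throughout we assume Hypothesis 1.1 of [B2]: the functions $\lambda,\omega,\omega_1$ are $C^1$, and for some $a>0$,

$$\lambda(a)=0,\qquad \lambda'(a)\ne0,\qquad \omega(R,\alpha)=\omega(a,\alpha)+\alpha\omega_1(R,\alpha),\qquad \omega_1(a,\alpha)=0.$$

For $\alpha>0$, the ansatz $z_x=r_xe^{i(\Omega t+\theta_x)}$ with $r_x>0$ and $\Omega=\omega(a,\alpha)+\alpha\nu$ turns (1) into

$$\begin{aligned}A_x&:=\alpha\sum_{y\sim x}\big(r_y\cos(\theta_y-\theta_x)-r_x\big)+r_x\lambda(r_x)=0,\\ B_x&:=\sum_{y\sim x}\frac{r_y}{r_x}\sin(\theta_y-\theta_x)+\omega_1(r_x,\alpha)=\nu.\end{aligned}\tag{2}$$

Call $(r,\theta)$ *symmetric* if $r_{ix}=r_x$ and $\theta_{ix}\equiv\theta_x+\pi/2 \pmod{2\pi}$. A symmetric solution gives a rotating wave: $z_{ix}(t)=iz_x(t)=z_x(t+T/4)$, where $T=2\pi/\Omega$. As in [B2], this interpretation supposes $\Omega>0$. If $\Omega<0$ one reflects the lattice, and if $\Omega=0$ the pattern is stationary. The steady states of the "reduced system" of [B2] are the symmetric solutions with $\nu=0$, restricted to a quarter of the lattice.

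### Previous results

Paullet and Ermentrout constructed rotating waves on finite lattices, for phase oscillators [PE1] and for λ–ω systems [PE2]. Bramburger [B1] constructed a bounded symmetric solution $\bar\theta$ of

$$\sum_{y\sim x}\sin(\bar\theta_y-\bar\theta_x)=0$$

on the infinite lattice. Modulo $2\pi$, its neighbouring phases differ by less than $\pi/2$, except on the four central edges.

The main result of [B2] (Theorem 3.3 and Corollary 3.4) is the following.

> **(P)** For small $\alpha>0$, system (2) has bounded symmetric solutions **with $\nu=0$** such that $r\to a$ uniformly and $\theta\to\bar\theta$ as $\alpha\to0$. Hence (1) has a nontrivial bounded rotating wave of period $2\pi/\omega(a,\alpha)$.

The argument there uses the Craven–Nashed implicit function theorem, approximate right inverses, and completions under a family of auxiliary norms. I know of no other proof on the infinite lattice. The sequel [B3] concerns stability.

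### New results

**Theorem 1 (corrected persistence theorem).** *For all sufficiently small $\alpha>0$, system (2) has a symmetric solution $(r,\theta,\nu)$ such that, with $C$ independent of $\alpha$:*

1. $\sup_x|r_x-a|\le C\alpha$;
2. $|\nu|\le\sup_x|\omega_1(r_x,\alpha)|\le C\alpha$;
3. $\sup_x|\theta_x-\bar\theta_x|\le\pi$, *and $\theta_x\to\bar\theta_x$ for every $x$ as $\alpha\to0$.*

*Thus $\Omega=\omega(a,\alpha)+O(\alpha^2)$. If $\omega_1\equiv0$, then $\nu=0$ and (P) holds.*

Uniform convergence is asserted in [B2] only for $r$. For $\theta-\bar\theta$, the auxiliary norms there measure finitely many coordinates, together with neighbour differences weighted by about $1/|x|$. Conclusion 3 gives convergence in each of them. So the only change from (P) is that $\nu$ need not vanish. This change cannot be avoided.

**Theorem 2 ((P) is false).**

*(a) Suppose $\partial_R\omega_1(a,0)\ne0$. There is $\varepsilon>0$ such that, for $0<\alpha<\varepsilon$, every solution of (2) with $\nu=0$ and $\sup|r-a|<\varepsilon$ has constant phase modulo $2\pi$. In particular, it is not symmetric.*

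*(b) Let $\lambda=1-R^2$, $\omega=100+\alpha R^2$ and $0<\alpha\le1$. Then (1) has no nonzero bounded rotating wave of period $2\pi/\omega(1,\alpha)$, whether or not it has the form of the ansatz.*

The example in (b) belongs to the model family in [B2, §1.2]. One step that fails in [B2] is the following. Lemmas 4.12 and 4.14 there imply $|\psi_{1,1}|\le C\|M_{33}\psi\|_\infty$ for the linearised phase operator $M_{33}$. But $\psi_{j,k}=(1-j/N)_+$ has $\psi_{1,1}\to1$ and $\|M_{33}\psi\|_\infty=O(1/N)$.

We add a complement, which is not needed for Theorems 1 and 2.

**Theorem 3.** *If $|\partial_R\omega_1(R,\alpha)|\le C|R-a|$ near $(a,0)$, then (P) holds.*

Thus, for $\omega_1$ of class $C^2$ and independent of $\alpha$, (P) holds **if and only if** $\omega_1'(a)=0$. For the degenerate $\omega_1$ covered by neither Theorem 2 nor Theorem 3, Theorem 1 still supplies the wave, but we do not decide whether $\nu=0$ is possible.

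### Method and credit

Symmetry fixes the four central phase differences at $\pm\pi/2$. By translation invariance, the other phase differences obey a maximum principle. This gives a compact convex set preserved by a relaxation step for (2). A fixed point modulo constant phase shifts is a wave, and the shift determines $\nu$. No linearised operator has to be inverted.

Comparing a solution with its translates is a classical way to bound gradients, and monotone methods for lattice phases appear in [PE1]. Section 4 uses discrete versions of the Courant–Lebesgue argument and of the Wirtinger argument of [PS]. Theorem 2 was suggested by frequency selection for continuum spirals [KH, H, ABS], and its part (b) uses Yorke's idea [Y] for bounding periods. Theorem 3 uses Meyers' perturbation argument [M]. No result of [B2] is used.

## 2. Notation

A *field* is a real antisymmetric function on oriented edges. Put

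$$\nabla f(x,y)=f_y-f_x,\qquad (\operatorname{div}J)_x=\sum_{y\sim x}J(x,y),\qquad \Delta=\operatorname{div}\nabla.$$

Summation by parts reads $\sum_x f\operatorname{div}J=-\sum_{\rm edges}J\,\nabla f$. *Invariant* means invariant under $x\mapsto ix$. Let $Q_n=\{x\in V:|\operatorname{Re}x|,|\operatorname{Im}x|<n\}$, and fix $x_0\in V$. The four edges inside $Q_1$ are the *core* edges.

For invariant $\psi:V\to\mathbb R$, the phase $\arg x+\psi_x$ is symmetric. Modulo $2\pi$, its differences are

$$g=g_\psi:=g_0+\nabla\psi,\qquad g_0(x,y):=\operatorname{Arg}(y/x).$$

On core edges, $g=\pi/2$ counterclockwise and $g=-\pi/2$ clockwise, whatever $\psi$ is. Off the core, $|g_0|\le\arcsin(2/\sqrt{10})<\pi/4$.

The circulation of $g$ vanishes around every unit square except the central one. Hence, for every non-core edge $\xi=(x,y)$ and every $d\in\{\pm1,\pm i\}$,

$$h_d:=g(y,y+d)-g(x,x+d)=g(\xi+d)-g(\xi),\tag{3}$$

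where $\xi+d=(x+d,y+d)$.

An invariant field with zero circulation around every square is the gradient of an invariant function. Indeed, a primitive $\psi$ has $\psi_{ix}-\psi_x$ constant, and four rotations show that the constant is zero.

Let $\bar g\in[-\pi/2,\pi/2]$ be the differences of $\bar\theta$ modulo $2\pi$. Their circulation around a non-central square lies in $2\pi\mathbb Z\cap(-2\pi,2\pi)$, so it vanishes. Also $\bar g=g_0$ on the core. Therefore $\bar g=g_{\bar\psi}$ for an invariant $\bar\psi$ with $\bar\psi_{x_0}=0$.

Finally, put $\kappa(s,t)=\int_0^1\cos(t+\tau(s-t))\,d\tau$, so that $\sin s-\sin t=\kappa(s,t)(s-t)$.

## 3. Proof of Theorem 1: existence

### The barrier

The oriented edges with a given direction form a square lattice, in which $\xi$ is adjacent to the four edges $\xi+d$. Exactly two of them are core edges: a counterclockwise one $\xi^+$ and a clockwise one $\xi^-$. For $\xi\neq\xi^+$, let $k(\xi)$ be the length of a shortest path from $\xi$ to $\xi^-$ that avoids $\xi^+$. Near the core, the values of $k$ are

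$$\begin{matrix}3&2&1&2&3\\2&1&0&1&2\\3&2&\xi^+&2&3\\4&3&4&3&4\end{matrix}$$

In particular, all neighbours of $\xi^+$ have $k\le4$.

Define decreasing positive numbers by $\delta_0=\pi$ and $\delta_k=(1-\cos\delta_{k-1})/8$. Set

$$b(\xi^+)=\frac\pi2,\qquad b(\xi)=\frac\pi2-\delta_{\min(k(\xi),4)}\quad(\xi\ne\xi^+).$$

Every $g_\psi$ equals $b$ on the core. Since $\delta_1=1/4$, we have $g_0\le b$ everywhere.

If $g_\psi\le b$ on all oriented edges, then $|g_\psi|\le\gamma:=\pi/2-\delta_4$ off the core. By compactness there is $c>0$ such that

$$c\le\kappa(s,t)=\kappa(t,s)\le1\qquad\text{for }|s|\le\gamma,\ |t|\le\pi/2.\tag{4}$$

**Lemma 1.** *There is an absolute constant $\sigma>0$ with the following property. Let $g=g_\psi$ and suppose $\rho:=b-g\ge0$ on all oriented edges. For a non-core edge $\xi=(x,y)$, put*

$$\Phi=\sum_d\big[\sin g(y,y+d)-\sin g(x,x+d)\big],\qquad S=\rho(\xi)+\sum_d\big(\rho(\xi+d)+|h_d|\big).$$

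*Then $\rho(\xi)-\Phi/8\ge\sigma S$.*

*Proof.* **Case $k(\xi)\ge5$.** Here $b(\xi+d)=b(\xi)$ for all $d$, so $h_d=\rho(\xi)-\rho(\xi+d)$ by (3). At least one of $(x,x+d)$ and $(y,y+d)$ is not a core edge. So (4) gives $\Phi=\sum_d c_dh_d$ with $c\le c_d\le1$. Hence

$$\rho(\xi)-\frac\Phi8\ge\frac12\rho(\xi)+\frac c8\sum_d\rho(\xi+d)\ge\frac c{16}S,$$

because $S\le5\rho(\xi)+2\sum_d\rho(\xi+d)$.

**Case $1\le k=k(\xi)\le4$.** Define $\phi(h)=h$ for $h\ge0$ and $\phi(h)=\cos h-1$ for $-\pi\le h\le0$. This function is increasing and 1-Lipschitz. The identity $\sin(v+h)-\sin v=2\cos(v+\frac h2)\sin\frac h2$ gives

$$\sin(v+h)-\sin v\le\phi(h)\qquad\text{for }v,\ v+h\in[-\pi/2,\pi/2].$$

Let $t=\pi/2-g(\xi)=\rho(\xi)+\delta_k$. By (3), $h_d\le t$ for every $d$. Some neighbour of $\xi$ has $k(\xi+d)=k-1$, and for it $h_d\le t-\delta_{k-1}$. Thus

$$\Phi\le3t+\phi(t-\delta_{k-1})\le4t-(1-\cos\delta_{k-1})=4\rho(\xi)-4\delta_k.$$

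So $\rho(\xi)-\Phi/8\ge\delta_4/2$. This suffices, since $S\le9\pi$. ∎

### The fixed point

Let $K$ be the set of invariant pairs $(r,\psi)$ such that

$$\psi_{x_0}=0,\qquad |r-a|\le\sqrt\alpha,\qquad |\nabla r|\le\sqrt\alpha\,(b-g_\psi)\ \text{ on all oriented edges}.\tag{5}$$

This set is convex and contains $(a,0)$. It is closed in the product topology. Each coordinate is bounded on $K$, because $|\nabla\psi|\le\pi$. So $K$ is compact.

Evaluate $A$ and $B$ in (2) at $\theta=\arg x+\psi$, and define $\mathcal T(r,\psi)=(\tilde r,\tilde\psi)$ by

$$\tilde r=r-\frac{A}{a\lambda'(a)},\qquad \tilde\psi=\psi+\frac{B-B_{x_0}}8.$$

Each coordinate of $\mathcal T$ depends continuously on finitely many coordinates, so $\mathcal T$ is continuous.

**We claim that $\mathcal T(K)\subset K$ for small $\alpha$.** All error terms below are uniform over $K$ and over the lattice, as $\alpha\to0$. The pair $(\tilde r,\tilde\psi)$ is invariant, and $\tilde\psi_{x_0}=0$. Write

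$$\tilde r_x=f(r_x)-\frac{\alpha}{a\lambda'(a)}\sum_d\big(r_{x+d}\cos g(x,x+d)-r_x\big),\qquad f(R)=R-\frac{R\lambda(R)}{a\lambda'(a)}.\tag{6}$$

Since $f$ is $C^1$ with $f(a)=a$ and $f'(a)=0$,

$$|\tilde r_x-a|\le o(1)|r_x-a|+O(\alpha)\le\sqrt\alpha.\tag{7}$$

On core edges, the last condition in (5) reads $0\le0$ by invariance. So let $\xi=(x,y)$ be a non-core edge. In the notation of Lemma 1, (5) gives

$$|\nabla r(\xi)|\le\sqrt\alpha\,S,\qquad|\nabla r(\xi+d)|\le\sqrt\alpha\,S,\qquad |h_d|\le S.$$

Subtracting (6) at $x$ from (6) at $y$, term by term in $d$, gives

$$|\nabla\tilde r(\xi)|\le o(1)\sqrt\alpha\,S+O(\alpha)S=o(1)\sqrt\alpha\,S.$$

We treat $B$ in the same way. The ratios $r_{x+d}/r_x$ and $r_{y+d}/r_y$ are $1+O(\sqrt\alpha)$ and differ by $O(\sqrt\alpha)S$. The two values of $\omega_1$ also differ by $O(\sqrt\alpha)S$. Hence

$$B_y-B_x=\Phi+O(\sqrt\alpha)S.$$

By Lemma 1, for small $\alpha$,

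$$(b-g_{\tilde\psi})(\xi)=\rho(\xi)-\frac{B_y-B_x}8\ \ge\ \big(\sigma-O(\sqrt\alpha)\big)S\ \ge\ \frac{|\nabla\tilde r(\xi)|}{\sqrt\alpha}.$$

This proves the claim.

The Schauder–Tychonoff theorem says that a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. Let $(r,\psi^\alpha)$ be a fixed point of $\mathcal T$. Then $A=0$ and $B$ is a constant $\nu$, so (2) holds. Conclusion 1 follows from (7).

Multiply $B_x=\nu$ by $r_x^2$ and sum over $Q_n$. The terms $r_xr_y\sin g(x,y)$ cancel on interior edges, so

$$\sum_{x\in Q_n}r_x^2\big(\nu-\omega_1(r_x,\alpha)\big)=O(n).$$

Since $|Q_n|=4n^2$, letting $n\to\infty$ gives $|\nu|\le\sup_x|\omega_1(r_x,\alpha)|$. This is $O(\alpha)$ because $\omega_1(a,\alpha)=0$. Conclusion 2 follows.

## 4. Proof of Theorem 1: convergence to $\bar\theta$

Two energy estimates identify the limit as $\alpha\to0$. Let $\Gamma_n=Q_n\setminus Q_{n-1}$. This is a cycle with four sides of $2n-1$ edges each.

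**Lemma 2.** *If $g=g_\psi\le b$ and $\operatorname{div}\sin g=0$, then $g\to0$ at infinity.*

*Proof.* By invariance it suffices to treat $u_x=g(x,x+1)$. The field $J(x,y)=\sin g(x+1,y+1)-\sin g(x,y)$ is divergence free. By (3) and (4), $J=m\nabla u$ with $c\le m\le1$ on every edge except one core edge. In particular, $u$ obeys the maximum principle outside $Q_1$.

Let $\chi=(1-|x|/N)_+$, so that $\sum|\nabla\chi|^2\le C$. Put $I=\sum_{\rm edges}\frac12(\chi_x^2+\chi_y^2)|\nabla u|^2$. Since $u$ is bounded, the identity $\sum J\,\nabla(\chi^2u)=0$ and Cauchy–Schwarz give $cI\le C+C\sqrt I$. Letting $N\to\infty$ shows that $\sum|\nabla u|^2<\infty$.

Let $e_n$ be the sum of $|\nabla u|^2$ over the edges meeting $\Gamma_n$. Then $\sum e_n<\infty$, so $\liminf ne_n=0$.

Invariance gives $u_{-x-1}=-u_x$. For $x\in\Gamma_n$, the sites $x$ and $-x-1$ are joined by a path of at most $4n$ edges meeting $\Gamma_n$. By Cauchy–Schwarz, $u_x^2\le ne_n$. Thus $\max_{\Gamma_n}|u|\to0$ along a subsequence. The maximum principle between these cycles finishes the proof. ∎

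**Lemma 3.** *Let $0\le m\le1$ be weights on unoriented edges, positive off the core, with $m\ge\frac12$ on all but finitely many edges. If $w$ is invariant, $\nabla w$ is bounded and $\operatorname{div}(m\nabla w)=0$, then $w$ is constant.*

*Proof.* Let $F_n$, $X_n$, $Y_n$ be the sums of $m|\nabla w|^2$ over, respectively, the edges meeting $Q_{n-1}$, the edges of $\Gamma_n$, and the edges leaving $Q_n$. Then $F_{n+1}=F_n+X_n+Y_n$ and $F_n=O(n^2)$.

Fix a large $n$. By invariance, we may subtract a constant so that $w$ vanishes at all four corners of $\Gamma_n$. The lowest Dirichlet eigenvalue of a path with $2n-1$ edges is $\mu_n^2$, where $\mu_n=2\sin\frac{\pi}{4n-2}$. Hence $\sum_{\Gamma_n}w^2\le2X_n/\mu_n^2$.

Each non-corner site of $\Gamma_n$ has exactly one edge leaving $Q_n$. Summation by parts on $Q_n$ therefore gives

$$F_n\le\sum_{\substack{x\in\Gamma_n,\ y\notin Q_n\\ y\sim x}}w_x\,(m\nabla w)(x,y)\le\frac{\sqrt{2X_nY_n}}{\mu_n}\le\frac{F_{n+1}-F_n}{\sqrt2\,\mu_n}.$$

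Now $\sqrt2\,n\mu_n\to\pi/\sqrt2>2.2$. So $F_{n+1}\ge(1+2.2/n)F_n$ for large $n$. This contradicts $F_n=O(n^2)$ unless every $F_n$ vanishes. Hence $\nabla w=0$ off the core. On the core, $\nabla w=0$ by invariance. ∎

Every sequence $\alpha\to0$ has a subsequence along which $\psi^\alpha$ converges pointwise, say to $\psi$. By conclusions 1 and 2, the limit $g=g_\psi\le b$ satisfies $\operatorname{div}\sin g=0$. Subtracting $\operatorname{div}\sin\bar g=0$ gives

$$\operatorname{div}\big(m\nabla(\psi-\bar\psi)\big)=0,\qquad m=\kappa(g,\bar g).$$

By (4), $m>0$ off the core. By Lemma 2, $g\to0$ at infinity. Also $\kappa(0,t)=(\sin t)/t\ge2/\pi$ for $|t|\le\pi/2$. Hence $m\ge\frac12$ on all but finitely many edges. Lemma 3 and the normalisation at $x_0$ give $\psi=\bar\psi$.

Thus $\psi^\alpha\to\bar\psi$ pointwise. Let $\theta-\bar\theta$ be the representative of $\psi^\alpha-\bar\psi$ modulo $2\pi$ in $(-\pi,\pi]$. Then $\theta$ is symmetric, and its differences agree with $g_{\psi^\alpha}$ modulo $2\pi$. So $(r,\theta,\nu)$ solves (2) and satisfies conclusion 3. **Theorem 1 is proved.** ∎

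## 5. Proof of Theorem 2

When $\nu=0$, the phase current has a source of one sign that dominates the square of the current. On a two-dimensional lattice this forces the source to vanish.

For $0<\tau\le\frac12$ and $N\ge1$, put

$$\chi_x=(1+|x|)^{-\tau}e^{-|x|/N},\qquad\|f\|=\sum_x\chi_x^2|f_x|.$$

Neighbouring values of $\chi$ have ratio at most $2e$. Moreover,

$$\sum|\nabla\chi|^2\le C\sum_x\Big(\frac{\tau^2}{(1+|x|)^2}+\frac1{N^2}\Big)\chi_x^2\le C(\tau+N^{-2\tau}).$$

**Lemma 4.** *Let $E\ge0$ be a bounded function and $J$ a field with $J(x,y)^2\le CE_x$. Suppose $\|E\|\le C\,|\sum\chi^2\operatorname{div}J|$ for all $\tau,N$, with $C$ independent of them. Then $E=0$.*

*Proof.* Summation by parts and Cauchy–Schwarz give

$$\|E\|\le C\sum_{\rm edges}|J|(\chi_x+\chi_y)|\nabla\chi|\le C\|E\|^{1/2}(\tau+N^{-2\tau})^{1/2}.$$

So $\chi_x^2E_x\le C(\tau+N^{-2\tau})$ for every $x$. Let $N\to\infty$ and then $\tau\to0$. ∎

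**Proof of (a).** Put

$$J(x,y)=r_xr_y\sin(\theta_y-\theta_x),\qquad E_x=\sum_{y\sim x}r_xr_y\big(1-\cos(\theta_y-\theta_x)\big),\qquad P_x=\frac{r_x^2\lambda(r_x)}\alpha.$$

Then $J(x,y)^2\le CE_x$, because $\sin^2\le2(1-\cos)$. Since $\lambda'(a)\ne0$, we have $|r_x-a|\le C\alpha|P_x|$. The equation $A=0$ says that

$$P_x-E_x=r_x\sum_{y\sim x}(r_x-r_y).$$

Hence $\|P-E\|\le C\alpha\|P\|$. For small $\varepsilon$ this implies $\|P\|\le2\|E\|$.

Let $q=\partial_R\omega_1(a,0)/\lambda'(a)\neq0$. Since $\omega_1(a,\alpha)=\lambda(a)=0$, the mean value theorem gives $\omega_1(r_x,\alpha)=(q+o(1))\lambda(r_x)$, uniformly as $\varepsilon\to0$. So the equation $B=0$ says that $\operatorname{div}J=-\alpha(q+o(1))P$. For $\varepsilon$ small, independently of $\tau$ and $N$, it follows that

$$\|\operatorname{div}J+\alpha qE\|\le\tfrac12\alpha|q|\,\|E\|.$$

Therefore $|\sum\chi^2\operatorname{div}J|\ge\frac12\alpha|q|\,\|E\|$. By Lemma 4, $E=0$, so the phase is constant modulo $2\pi$. ∎

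**Proof of (b).** Let $z$ be a bounded rotating wave of period $T=2\pi/(100+\alpha)$. Then $w=e^{-i(100+\alpha)t}z$ is $T$-periodic and satisfies

$$\dot w=\alpha\Delta w+(1-i\alpha)(1-|w|^2)w.\tag{8}$$

Let $M_x=\max_t|w_x(t)|$ and $M=\sup_x M_x$. At a time when $|w_x|=M_x$, equation (8) gives

$$0\le4\alpha M_x(M-M_x)+M_x^2(1-M_x^2).$$

Letting $M_x\to M$ shows that $M\le1$.

On the unit ball of $\ell^\infty$, the right side of (8) has Lipschitz constant at most $8+2\sqrt2<11$. Let $v=\sup_{x,t}|\dot w_x(t)|<\infty$. Then $|\dot w_x(t)-\dot w_x(t')|\le11Tv$ for $|t-t'|\le T$. Averaging in $t'$ over a period gives $v\le11Tv$. Since $11T<1$, $w$ is independent of time.

Now (8) gives $\operatorname{Im}(\bar w\Delta w)=-\alpha\operatorname{Re}(\bar w\Delta w)$. Equivalently, $\operatorname{div}J=\frac\alpha2E$, where

$$J(x,y)=\operatorname{Im}(\bar w_xw_y)+\frac\alpha2\big(|w_y|^2-|w_x|^2\big),\qquad E_x=\sum_{y\sim x}|w_y-w_x|^2.$$

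As $|J(x,y)|\le2|w_y-w_x|$, Lemma 4 shows that $w$ is constant in space. The condition $z_{ix}(t)=z_x(t+T/4)$ reads $w_{ix}=iw_x$. Hence $w=0$. ∎

## 6. Proof of Theorem 3

Let $\Pi$ be the orthogonal projection of the $\ell^2$ fields onto the closure of the gradients of finitely supported functions. In this section only, we use the standard discrete Calderón–Zygmund inequality: $\Pi$ extends boundedly to $\ell^p$ for $1<p<\infty$. (See [BMN, §4] for a weighted version.) By the Riesz–Thorin theorem, we can fix $p\in(2,4]$ with $(1-c)\|\Pi\|_{p\to p}<1$.

By continuity, $\Pi J$ has zero circulation and $\operatorname{div}\Pi J=\operatorname{div}J$ for every $J\in\ell^p$. Let $H$ be the space of invariant fields in $\Pi\ell^p$. Its elements are gradients of invariant functions, so they vanish on the core. A Neumann series then gives:

> $(*)$ If $m$ is an invariant weight with $c\le m\le1$ off the core, then $h\mapsto\Pi(mh)=h-\Pi((1-m)h)$ is invertible on $H$.

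**Step 1: $\bar g\in\ell^p$.** Section 4 showed that $\bar g\le b$ and that $\bar g\to0$ at infinity. Put $m=\kappa(\bar g,g_0)$. Then $\sin\bar g=\sin g_0+m\nabla\bar\psi$, and $m\to1$ at infinity.

Since $g_0=O(1/|x|)$ lies in $\ell^p$, $(*)$ provides $\nabla\psi\in H$ with $\Pi(\sin g_0+m\nabla\psi)=0$. Taking divergences gives $\operatorname{div}(m\nabla(\bar\psi-\psi))=0$. By Lemma 3, $\nabla\bar\psi=\nabla\psi$. Thus $\bar g\in\ell^p$ and $\Pi\sin\bar g=0$.

**Step 2: continuation.** On $\mathbb Z^2$, let $2\pi G(x,y)$ be the signed angle subtended at $0$ by the common side of the unit squares centred at $x$ and $y$, oriented counterclockwise around $x$. Then $G$ is an invariant field, $\operatorname{div}G=\mathbf 1_{\{0\}}$, and $G=O(1/(1+|x|))$. So convolution with $G$ is a bounded right inverse of $\operatorname{div}$ from $\ell^1$ to $\ell^p$, and it preserves invariance.

For small invariant $s\in\ell^2(V)$ and $h\in H$, put $r=a+s$ and $g=\bar g+h$. Define

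$$\mathcal F(\alpha,s,h)=\Big(\alpha\Delta s-\alpha\sum_{y\sim x}r_y\big(1-\cos g(x,y)\big)+r\lambda(r),\ \ \Pi\big[r_xr_y\sin g+G*\big(r^2\omega_1(r,\alpha)\big)\big]\Big).$$

The first component is $A$, and the divergence of the second is $r^2B$. So zeros of $\mathcal F$ give symmetric solutions of (2) with $\nu=0$.

The map $\mathcal F$ takes values in the same space as $(s,h)$. Both $\mathcal F$ and its derivative in $(s,h)$ are continuous in all variables. Only two terms need comment.

- The map $g\mapsto1-\cos g$ is $C^1$ from $\ell^4\supset\ell^p$ to $\ell^2$, by Hölder's inequality.
- The map $s\mapsto r^2\omega_1(r,\alpha)$ is $C^1$ from $\ell^2$ to $\ell^1$. Its pointwise derivative is $O(|s_x|)$ by hypothesis, and so depends continuously on $(\alpha,s)$ in $\ell^2$ by dominated convergence.

By Step 1, $\mathcal F(0,0,0)=0$. The derivative in $(s,h)$ at this point is triangular, with diagonal entries $a\lambda'(a)$ and $h\mapsto a^2\Pi(h\cos\bar g)$. It is invertible by $(*)$. The ordinary implicit function theorem gives zeros $(s,h)$ that tend to $0$ as $\alpha\to0$.

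Then $r\to a$ uniformly, and the primitive of $h$ vanishing at $x_0$ tends to $0$ pointwise. Let $\theta-\bar\theta$ be its representative modulo $2\pi$ in $(-\pi,\pi]$. This gives (P). ∎
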